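\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\dv}{\boldsymbol{d}}
\newcommand{\ev}{\boldsymbol{e}}
\newcommand{\gv}{\boldsymbol{g}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\lv}{\boldsymbol{\lambda}}
\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\qv}{\hat{\boldsymbol{q}}}
\newcommand{\pv}{\hat{\boldsymbol{p}}}
\newcommand{\Min}{m_\mathrm{in}}
\newcommand{\Mout}{m_\mathrm{out}}
\newcommand{\nb}{\bar n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{On the optimal encoding of biased patterns in a quantum perceptron}
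\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The storage capacity of the continuous variable quantum perceptron has so far been computed by the replica method, for input wave packets of equal width. For strongly biased patterns it was found to saturate, whereas the classical capacity diverges. Here, we determine rigorously, for arbitrary biases, the capacity reached by the best encoding among all states, Gaussian or not, with $\nb$ photons per mode and entanglement depth $r$. It depends only on the product $r\nb$ and is strictly larger than the equal-width value at the same energy. The saturation disappears: at zero stability threshold, when the common bias $m$ of patterns and targets tends to one, the capacity grows as $16\,r\nb\,|\log(1-m)|/z^2$, where $z$ is the Gaussian quantile of the allowed error. Unentangled wave packets with trained widths thus already give an unbounded capacity. We also find how much entanglement is needed to recover the classical capacity, and prove that every encoding chosen independently of the patterns does saturate.
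\end{abstract}

\section{Introduction}

A learning machine built on quantum hardware must first write classical data into quantum states. When the energy is finite, different data are in general not perfectly distinguishable, and the machine makes errors that its ideal classical counterpart does not make. It is then important to know which losses of performance are imposed by quantum mechanics and which are due to a particular encoding.

The storage capacity of a perceptron is a natural test case. Classically, it was obtained by counting arguments~\cite{Cover} and by statistical mechanics~\cite{G88}, and Gardner's formula was later put on a rigorous footing~\cite{ST03,Sto13}. Several quantum models have been analysed along the same lines, with conclusions that vary with the architecture~\cite{GKL21,UO24,Pas25,BGGMP25}. For the continuous variable model of Ref.~\cite{BMM19}, the capacity was computed in Ref.~\cite{BGM22} for unbiased patterns, and by Benatti, Gramegna, Mancini and Nwemadji~\cite{BGMN23} for biased ones. According to their replica calculation, quantum noise raises the stability threshold from $\kappa$ to a larger value $\tilde\kappa$. As a consequence, the capacity tends to the finite value $1/\tilde\kappa^2$ when patterns and targets become fully biased, while the classical one diverges for $\kappa=0$. Both works simplify the model by giving all input modes the same width.

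In quantum sensing, on the other hand, the input state is commonly adapted to the task. Zhuang, Zhang and Shapiro~\cite{ZZS18} minimized the variance of a weighted sum of quadratures at given photon number, with and without entanglement. Training the input state together with a linear classifier was proposed in Ref.~\cite{ZZ19} and demonstrated in Ref.~\cite{XLZZ21}, and non-Gaussian states and measurements were considered in Ref.~\cite{LZZ24}. These works study estimation and classification errors, not the number of patterns that can be stored.

Here, we keep the circuit, the measurement and the storage criterion of Ref.~\cite{BGMN23}, and we compute the capacity for the best input state with given energy and entanglement depth. We obtain an exact formula, with matching upper and lower bounds proved for binary patterns. The formula of Ref.~\cite{BGMN23} is proved along the way, and the optimal capacity exceeds it at every bias. For strong biases their ratio is unbounded, even without entanglement. We also show that the saturation holds for all input states, however entangled, that do not depend on the patterns. In the lossless model, therefore, the divergence is suppressed only as long as the encoding is left out of the training.

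\section{A continuous quantum perceptron with trainable encoding}

Consider $N$ bosonic modes with quadratures $[\hat q_j,\hat p_k]=\mathrm{i}\delta_{jk}$, prepared in a state $\rho$ that we call the \emph{probe}. A pattern $\xv\in\{\pm1\}^N$ is encoded by the displacement
\begin{equation}
\rho\ \longmapsto\ \mathrm{e}^{-\mathrm{i}\xv\cdot\pv}\,\rho\,\mathrm{e}^{\mathrm{i}\xv\cdot\pv}.
\end{equation}
The circuit of Ref.~\cite{BMM19}, followed by homodyne detection, measures $\wv\cdot\qv$, where $\wv\neq0$ is the weight vector. The outcome is $\wv\cdot\xv+Y$, where the noise $Y$ has the distribution of $\wv\cdot\qv$ in the state $\rho$. Fix a threshold $\kappa\geq0$ and an allowed error $0<\epsilon<1/2$. The pair $(\wv,\rho)$ \emph{stores} the patterns $\xv^\mu$ with targets $\xi^\mu=\pm1$ if
\begin{equation}\label{store}
\Pr\nolimits_Y\Big(\xi^\mu(\wv\cdot\xv^\mu+Y)\geq\kappa\|\wv\|\Big)\geq1-\epsilon,\qquad\mu=1,\dots,p.
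\end{equation}
We write $\Phi$ for the standard Gaussian distribution function and $z=\Phi^{-1}(1-\epsilon)>0$.

Two resources of the probe are limited. The first is its energy: we require $\mathrm{Tr}\,\rho\sum_j(\hat q_j^2+\hat p_j^2-1)/2\leq N\nb$, with $\nb>0$. (For a probe of zero mean, the displacement adds $N/2$ photons whatever the pattern.) The second is its entanglement depth~\cite{SM01}. The depth is at most $r$ if $\rho$ is a mixture of states each of which is a tensor product over some partition of the modes into blocks of size at most $r$. We denote by $\mathcal P(\nb,r)$ the set of these probes. Thus $r=1$ gives the separable states, and $r=\infty$ leaves only the energy constraint.

A squeezed vacuum with $n$ photons has position variance $1/\vartheta(n)$, where
\begin{equation}\label{theta}
\vartheta(n)=2\big(\sqrt{n+1}+\sqrt n\big)^2,\qquad 8n\leq\vartheta(n)\leq8n+4 .
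\end{equation}
The function $\vartheta$ is increasing and concave, and its inverse is $\theta\mapsto(\theta-2)^2/(8\theta)$ on $[2,\infty)$.

\begin{rem}
The model of Ref.~\cite{BGMN23} is introduced with a product of Gaussian wave packets of widths $\sigma_j$, and is then solved for $\sigma_j=\sigma$. The best such choice in $\mathcal P(\nb,1)$ is $\sigma^2=1/\vartheta(\nb)$, and it turns \eqref{store} into the classical condition with threshold $\tilde\kappa=\kappa+z\sigma$. We let the probe be trained, like the weights. One and the same probe must serve all $p$ patterns.
\end{rem}

\section{Derivation of the Storage Capacity}

\subsection{Gardner's problem with biased patterns}

Pattern components and targets are independent, with
\begin{equation}
\Pr(x_j^\mu=\pm1)=\frac{1\pm\Min}{2},\qquad\Pr(\xi^\mu=\pm1)=\frac{1\pm\Mout}{2}.
\end{equation}
We assume $|\Min|,|\Mout|<1$ and, as in Ref.~\cite{BGMN23}, we allow $\Min=0$ only if $\Mout=0$. Let $N\to\infty$ with $p/N\to\alpha>0$, and say that an event holds with high probability (w.h.p.) if its probability tends to one. The storage capacity $\alpha_c^Q(\nb,r)$ is the number such that, w.h.p., a pair $(\wv,\rho)$ with $\rho\in\mathcal P(\nb,r)$ satisfying \eqref{store} exists for $\alpha<\alpha_c^Q$ and does not exist for $\alpha>\alpha_c^Q$. That there is such a number is part of our result. Limits in the biases are always taken after $N\to\infty$.

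Let $s=\sqrt{1-\Min^2}$ and $x_\pm=\max(\pm x,0)$. Throughout, $g$ and $h$ are standard Gaussian variables and $\xi$ is an independent target. Gardner's capacity~\cite{G88} at threshold $t\geq0$ is
\begin{equation}\label{gardner}
\alpha_G(t)=\frac1{D(t)^2},\qquad D(t)^2=\min_{b\in\R}\ \E\Big(\frac{t-\xi b}{s}-g\Big)_+^2 .
\end{equation}
With $b=\Min M$, the stationarity condition in \eqref{gardner} is the equation for the order parameter $M$ of Ref.~\cite{BGMN23}. The capacity found there is $\alpha_G(\kappa+z\sigma)$.

\subsection{The effective threshold}

If $NE$ photons are shared among independently squeezed modes, the smallest variance of $Y$ is~\cite{ZZS18}
\begin{equation}\label{nu}
\nu_E(\wv)^2=\min\Big\{\sum_{j=1}^N\frac{w_j^2}{\vartheta(n_j)}\ :\ n_j\geq0,\ \sum_{j=1}^Nn_j\leq NE\Big\}.
\end{equation}
Condition \eqref{store}, however, involves quantiles of $Y$, and a lower bound on the variance of a non-Gaussian variable does not bound its quantiles. Our first step is to show that $\nu_E$ controls them nevertheless, for every probe of finite depth.

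\begin{prop}\label{noise}
Fix $\nb>0$, $r<\infty$ and $\eta>0$, and let $E=r\nb$. For all large $N$ and all unit vectors $\wv$:

(a) there is a pure Gaussian probe of zero mean in $\mathcal P(\nb,r)$ for which $Y$ has standard deviation at most $\nu_E(\wv)+\eta$;

(b) for every probe in $\mathcal P(\nb,r)$, every interval containing $Y$ with probability at least $1-2\epsilon$ has half-length at least $z\nu_E(\wv)-\eta$.
\end{prop}

The constant threshold $\tilde\kappa$ is therefore replaced by one that depends on the shape of the weights,
\begin{equation}\label{K}
\K(\wv)=\kappa\|\wv\|+z\,\nu_E(\wv).
\end{equation}
Weights concentrated on fewer modes suffer less noise, but leave less freedom to fit the patterns.

\subsection{Variational problem and saddle point equations}

To describe this trade-off, replace $\sqrt N\wv$ by a function $W(h)$. Let $\|W\|_2^2=\E W^2$, $\|W\|_1=\E|W|$, and let $\nu_E(W)^2$ be the infimum of $\E[W^2/\vartheta(n)]$ over functions $n(h)\geq0$ with $\E n\leq E$. For $E>0$ define
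\begin{align}
R_E(\tau)&=\sup\big\{\E[hW]\ :\ \|W\|_2\leq1,\ \nu_E(W)\leq\tau\big\},\label{R}\\
\alpha^\star(E)&=\max_{\tau>0}\ R_E(\tau)^2\,\alpha_G(\kappa+z\tau).\label{astar}
\end{align}

\begin{prop}\label{threshold}
Let $E>0$, and let $\kappa\geq0$ and $z\geq0$ be arbitrary constants in \eqref{K} and \eqref{astar}.

(a) If $\alpha<\alpha^\star(E)$, there is $\eta>0$ such that w.h.p.\ some unit vector $\wv$ satisfies $\xi^\mu\wv\cdot\xv^\mu\geq\K(\wv)+\eta$ for all $\mu$.

(b) If $\alpha>\alpha^\star(E)$, there is $\eta>0$ such that w.h.p.\ no unit vector $\wv$ and real $b$ satisfy $\xi^\mu(\wv\cdot\xv^\mu+b)\geq\K(\wv)-\eta$ for all $\mu$.
\end{prop}

The problem \eqref{R} can be solved explicitly. For $u>0$ and $v\geq0$, let $\phi(h)$ be the solution of
\begin{equation}\label{phi}
u\sinh\phi+v\tanh\phi=h .
\end{equation}
The optimal weights and photon numbers have the form
\begin{equation}\label{profile}
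W=\frac{\sinh\phi}{\sqrt{\E\sinh^2\phi}},\qquad n=\frac{(\cosh\phi-1)^2}{4\cosh\phi},\qquad\text{so that}\quad\vartheta(n)=2\cosh\phi .
\end{equation}
The energy constraint $\E n=E$ defines a curve $\mathcal C_E$ in the $(u,v)$ plane, and
\begin{equation}\label{explicit}
\alpha^\star(E)=\max_{(u,v)\in\mathcal C_E}\ \frac{\big(\E[h\sinh\phi]\big)^2}{\E\sinh^2\phi}\ \alpha_G\Bigg(\kappa+z\sqrt{\frac{\E[\sinh\phi\tanh\phi]}{2\,\E\sinh^2\phi}}\Bigg).
\end{equation}
Both propositions and Eq.~\eqref{explicit} are proved in Appendix~\ref{appA}.

\begin{rem}
For $z=0$, Proposition~\ref{threshold} is Gardner's formula. Its proof rests on Gordon's inequality~\cite{Gor88,TOH15}, which Stojnic~\cite{Sto13} applied to Gardner's problem, including its biased version. The same method has been used for non-Euclidean margins in Refs.~\cite{LS22,JS22}. The passage from Gaussian to binary patterns adapts universality arguments of Refs.~\cite{OT18,MS22}; see Ref.~\cite{MRSS23} for the Euclidean margin.
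\end{rem}

\section{Results}

\begin{thm}\label{main}
For every $\nb>0$ and every finite $r$, the storage capacity exists and equals
\begin{equation}\label{mainformula}
\alpha_c^Q(\nb,r)=\alpha^\star(r\nb).
\end{equation}
It is attained by pure Gaussian probes, and for $r=1$ by products of wave packets of unequal widths. Wave packets of a common width $\sigma$ have capacity $\alpha_G(\kappa+z\sigma)$. At equal energy, $\sigma^2=1/\vartheta(\nb)$,
\begin{equation}\label{chain}
\alpha_G(\kappa+z\sigma)<\alpha_c^Q(\nb,1)<\alpha_c^Q(\nb,2)<\dots<\lim_{r\to\infty}\alpha_c^Q(\nb,r)=\alpha_c^Q(\nb,\infty)=\alpha_G(\kappa).
\end{equation}
\end{thm}

Thus the capacities of Refs.~\cite{BGM22,BGMN23} are exact for the encoding considered there, and are strictly improved at no cost in energy or entanglement. Non-Gaussian states and classical correlations between the modes bring no further gain.

\begin{rem}
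By \eqref{mainformula}, entangling the modes in groups of $r$ is worth exactly as much as multiplying the photon number by $r$. This parallels the bounds, linear in the depth, on the quantum Fisher information of spin systems~\cite{Hyl12,Toth12}.
\end{rem}

When $\Mout\to1$ at fixed $\Min$, all the terms in \eqref{chain} are asymptotic to $[(1-\Mout)|\log(1-\Mout)|]^{-1}$, so the encoding does not matter at leading order (see Appendix~\ref{appB}). It matters in the joint limit $\Min=\Mout=m\to1$, where the equal-width capacity tends to $1/\tilde\kappa^2$. We take $\kappa=0$, the case in which the classical capacity diverges, as $\alpha_G(0)\simeq[(1-m)|\log(1-m)|]^{-1}$. Here $\simeq$ means that the ratio tends to one.

\begin{thm}\label{bias}
Let $\kappa=0$ and $\Min=\Mout=m\to1^-$.

(a) For fixed $\nb>0$ and $r<\infty$,
\begin{equation}\label{loglaw}
\alpha_c^Q(\nb,r)\simeq\frac{16\,r\nb}{z^2}\,\log\frac1{1-m}.
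\end{equation}

(b) If $r\nb$ varies with $m$ so that $8r\nb(1-m)|\log(1-m)|/z^2\to y\in[0,\infty]$, then $\alpha_c^Q(\nb,r)/\alpha_G(0)\to\Gamma(y)^2$. Here $\Gamma(0)=0$, $\Gamma(\infty)=1$, and otherwise $\Gamma(y)\in(0,1)$ is the unique positive solution of
\begin{equation}\label{Gamma}
\E\big(|h|-\Gamma/\sqrt y\big)_+^2=\Gamma^2 .
\end{equation}
\end{thm}

The proof is in Appendix~\ref{appC}. For $r=1$, the capacity \eqref{loglaw} exceeds the saturation value $1/(z\sigma)^2$ at the same energy by the diverging factor $2(1-2\sigma^2)^2|\log(1-m)|$. The leading order is obtained by putting the photons on a fraction of order $(1-m)\log^2(1-m)$ of the modes, selected by the training. Part (b) shows that the classical capacity is asymptotically recovered if and only if $r\nb(1-m)|\log(1-m)|\to\infty$.

Finally, no amount of entanglement can replace the training of the probe.

\begin{thm}\label{fixed}
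Let $\rho\in\mathcal P(\nb,\infty)$ be chosen, for each $N$, independently of the patterns, and let $\sigma^2=1/\vartheta(\nb)$. Put $z_0=z$ if the probes are Gaussian, and $z_0=\arcsin(1-2\epsilon)$ in general. Then
\begin{equation}\label{nogo}
\limsup_{N\to\infty}\ \Pr\big(\text{some $\wv$ satisfies \eqref{store}}\big)\leq\frac{1-\Min^2}{1-\Mout^2}\,\frac1{\alpha\,(\kappa+z_0\sigma)^2}.
\end{equation}
\end{thm}

The proof is in Appendix~\ref{appD}. For $\Min=\Mout$, such a probe cannot store w.h.p.\ any load larger than $(\kappa+z_0\sigma)^{-2}$. In particular, the limit $1/\tilde\kappa^2$ of Ref.~\cite{BGMN23} is the best possible one for untrained Gaussian encodings.

\section{Discussion and conclusion}

We have determined the largest storage capacity of the continuous variable quantum perceptron that is compatible with a given photon number and entanglement depth. For strongly biased patterns and $\kappa=0$ there are three regimes. The capacity is bounded for untrained probes, it diverges logarithmically for trained probes of finite depth, and it equals the classical one for trained probes of unrestricted depth. It never exceeds the classical value, so the absence of a quantum advantage reported in Refs.~\cite{BGM22,BGMN23} holds for every probe.

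As in those works, the device is lossless and the readout is homodyne. Note that the law \eqref{loglaw} uses increasingly strong squeezing of a few modes, although the total energy is fixed. If losses add to $Y$ an independent Gaussian noise of variance $\sigma_0^2\|\wv\|^2$, the half-length in Proposition~\ref{noise}(b) is at least $z\sigma_0$. The capacity is then at most $\alpha_G(\kappa+z\sigma_0)$, and a saturation reappears at a level set by the losses. We have not treated other measurements, or biases that tend to one together with $N$.

\appendix

\section{Derivation of the main result}\label{appA}

The letters $c$ and $C$ denote positive constants, independent of $N$, that may change from line to line.

\subsection{The optimal profile}

The function $w^2/\theta$ is jointly convex and non-increasing in $\theta$, and $\vartheta$ is concave, so $w^2/\vartheta(n)$ is jointly convex. Hence $\nu_E^2$ is convex. Being even and homogeneous of degree two, it is the square of a norm, both for vectors and for functions. It follows that $R_E$ is concave. Also, $\nu_E(\wv)\leq\|\wv\|$, and $\nu_E$ is non-decreasing in each $|w_j|$.

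The weighted harmonic mean $(\sum_jw_j^2/\theta_j)^{-1}$ is concave and non-decreasing in $(\theta_j)$. Therefore $E\mapsto1/\nu_E(\wv)$ is positive, increasing and concave on $[0,\infty)$, which gives
\begin{equation}\label{scale}
\nu_{E'}(\wv)\leq\nu_E(\wv)\leq\frac{E'}{E}\,\nu_{E'}(\wv),\qquad0<E\leq E'.
\end{equation}
For $T\geq0$, write $|h|=\min(|h|,T)+(|h|-T)_+$. We have $\E(|h|-T)_+^2\leq\mathrm{e}^{-T^2/2}$ and, by \eqref{theta}, $\E[\min(|h|,T)^2\vartheta(n)]\leq8ET^2+4$ whenever $\E n\leq E$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{Rbound}
R_E(\tau)\leq\tau\sqrt{8ET^2+4}+\mathrm{e}^{-T^2/4}.
\end{equation}
In particular $R_E(\tau)\to0$ as $\tau\to0$.

Now take $(u,v)\in\mathcal C_E$. Let $W,n$ be as in \eqref{profile}, and put $Z^2=\E\sinh^2\phi$ and $\tau^2=\E[W^2/\vartheta(n)]$. For each $h$, the function
\[
(x,\theta)\longmapsto hx-\frac u2x^2-v\,\frac{x^2}\theta-2v\,\frac{(\theta-2)^2}{8\theta}
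\]
is concave on $\R\times(0,\infty)$. By \eqref{phi} it is stationary, hence maximal, at $(\sinh\phi,2\cosh\phi)$. For any competitor $(W',n')$ in \eqref{R}, insert $(x,\theta)=(ZW',\vartheta(n'))$ and average over $h$. This gives $\E[hW']\leq\E[hW]$, that is, $R_E(\tau)=\E[hW]$.

It remains to check that $\mathcal C_E$ covers all relevant values of $\tau$. Since $|\sinh\phi|\leq|h|/u$, the mean $\E n$ is continuous in $(u,v)$. It is strictly decreasing in both variables and vanishes as $v\to\infty$, and for $v=0$ it takes all positive values. So $\mathcal C_E$ is the graph of a continuous function $v(u)$ on an interval $(0,u_E]$, with $v(u_E)=0$. At $u=u_E$ we have $W=h$. Calling $\tau_E$ the corresponding $\tau$, we get $R_E=1$ on $[\tau_E,\infty)$.

As $u\to0$ we must have $v\to\infty$, because $|\sinh\phi|\geq1/u$ for $|h|\geq v+1$. Then $n\to0$ pointwise while $\E n=E$, which forces $\E n^2\to\infty$. Since $n\leq|\sinh\phi|$, also $Z\to\infty$, and $\tau^2\leq\E\vartheta(n)/(4Z^2)\to0$. Hence every $\tau\in(0,\tau_E]$ occurs on $\mathcal C_E$. As $\alpha_G$ is continuous and decreasing, the maximum in \eqref{astar} is attained at some $\tau_*\in(0,\tau_E]$, and \eqref{explicit} follows. We denote by $W_*,n_*$ the corresponding profile, and set $t_*=\kappa+z\tau_*$.

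\subsection{Proof of Proposition~\ref{noise}}

\emph{Part (a).} Let $E'=r(\nb-N^{-1/2})$, and order the modes so that the optimal allocation for $\nu_{E'}(\wv)$ satisfies $n_1\geq\dots\geq n_N$. Cut them into consecutive blocks of $r$ modes, the last one possibly shorter. Give $\sqrt N$ photons to the first block. Give to each later block its largest $n_j$, which is at most the average of the $n_j$ over the preceding block. The total is at most $\sqrt N+NE'/r=N\nb$.

In each block $B$, as in Ref.~\cite{ZZS18}, use these photons to squeeze the collective mode along the restriction $\wv_B$ of $\wv$, and leave the orthogonal modes in the vacuum. Then $Y$ is a centred Gaussian of variance at most $1/\vartheta(\sqrt N)+\nu_{E'}(\wv)^2$, and \eqref{scale} concludes the proof.

\emph{Part (b).} We may assume $z\nu_E(\wv)>\eta$. All error terms below are uniform in such $\wv$, in the probe and in the interval.

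Consider first a product over blocks $B$ of size at most $r$, with photon numbers $n_B$ summing to $Ne$. Put $\ell_B=\|\wv_B\|$, $\hat Q_B=\wv_B\cdot\qv/\ell_B$ and $\hat P_B=\wv_B\cdot\pv/\ell_B$, omitting blocks with $\ell_B=0$. These are conjugate quadratures with $\langle\hat Q_B^2+\hat P_B^2\rangle\leq2n_B+1$. Moreover $Y=\sum_B\ell_BQ_B$, where the outcomes $Q_B$ are independent. Let $K=N^{1/4}$, and call a block \emph{regular} if $\ell_B^2\leq K/N$ and $n_B\leq K$. At most $(1+e)N/K$ blocks are not regular.

For a regular block, $\Pr(|Q_B|>K/2)\leq12/K$. Let $\mu_B$ and $V_B$ be the mean and variance of $Q_B$ conditioned on $|Q_B|\leq K$. Take a fixed smooth cutoff $0\leq\chi\leq1$, equal to $1$ on $[-1/2,1/2]$ and to $0$ outside $[-1,1]$, and put $f(q)=(q-\mu_B)\chi(q/K)$. Then $|f'|\leq C$, $f'=1$ on $[-K/2,K/2]$, and $\langle f(\hat Q_B)^2\rangle\leq V_B\leq\langle\hat Q_B^2\rangle$. The uncertainty relation for $f(\hat Q_B)$ and $\hat P_B$ gives
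\[
4V_B\langle\hat P_B^2\rangle\geq\langle f'(\hat Q_B)\rangle^2\geq1-C/K,\qquad\text{hence}\qquad V_B+\frac{1-C/K}{4V_B}\leq2n_B+1 .
\]
Solving the quadratic inequality, we find
\begin{equation}\label{VB}
V_B\geq\frac{2n_B+1-\sqrt{(2n_B+1)^2-1+C/K}}2\geq\frac1{\vartheta(n_B)}-CN^{-1/8}.
\end{equation}

Let $J$ be the random set of regular blocks with $|Q_B|\leq K$, and $V_J=\sum_{B\in J}\ell_B^2V_B$. By Markov's inequality, except with probability $CN^{-1/8}$, the regular blocks outside $J$ have $\sum\ell_B^2\leq N^{-1/8}$. In \eqref{nu}, assign $n_B$ photons to \emph{each} mode of a regular block $B$, and $\sqrt K$ photons to each mode of the other blocks. This uses at most $NE(e)$ photons, where $E(e)=re+r(1+e)N^{-1/8}$. Together with \eqref{VB}, it shows that outside the exceptional event
\begin{equation}\label{VJ}
V_J\geq\sum_{B\ \mathrm{regular}}\frac{\ell_B^2}{\vartheta(n_B)}-CN^{-1/8}\geq\nu_{E(e)}(\wv)^2-CN^{-1/8}.
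\end{equation}

Given $J$ and the outcomes outside $J$, the variable $Y$ is a constant plus a sum of independent terms of total variance $V_J$, each bounded by $\ell_BK\leq N^{-1/8}$. By the Berry--Esseen theorem, it falls in any given interval of half-length $t$ with conditional probability at most $2\Phi(t/\sqrt{V_J})-1+CN^{-1/8}/\sqrt{V_J}$. If $e\leq N^{1/32}$, then \eqref{scale} gives $\nu_{E(e)}(\wv)^2\geq cN^{-1/16}$. So \eqref{VJ} implies
\begin{equation}\label{conc}
\sup_y\ \Pr(|Y-y|\leq t)\leq2\Phi\big(t/\nu_{E(e)}(\wv)\big)-1+o(1).
\end{equation}

For a general probe in $\mathcal P(\nb,r)$, the number $e$ is random with mean at most $\nb$, and the components with $e>N^{1/32}$ have weight $o(1)$. The function $e\mapsto\Phi(t/\nu_{E(e)}(\wv))$ is increasing and concave, because $1/\nu_E$ is so in $E$ and $\Phi$ is so on $[0,\infty)$. By Jensen's inequality, \eqref{conc} holds for the mixture with $e=\nb$. Since $E(\nb)\to E$, an interval of probability at least $1-2\epsilon$ has $t\geq(z-o(1))\nu_E(\wv)$, which proves (b).

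\subsection{From binary to Gaussian patterns}

We now turn to Proposition~\ref{threshold}. We condition on the targets, assuming that the class sizes satisfy $p_\pm/p\to(1\pm\Mout)/2$. The $p\times N$ matrix $A_{\mu j}=\xi^\mu(x_j^\mu-\Min)/s$ has independent, bounded, centred entries of unit variance. For $I\subset\{1,\dots,N\}$, let $A^I$ be obtained from $A$ by replacing the entries in the columns \emph{outside} $I$ with independent standard Gaussians. Both matrices have operator norm at most $C\sqrt N$, except with probability $2\mathrm{e}^{-N}$~\cite{Ver18}.

Let $\xiv$ be the vector of targets and $\one$ a vector of ones. For a compact set $S$ of triples $(\wv,b,t)$, we measure the smallest violation of the constraints by
\begin{equation}
\V_S(A)=\frac1{\sqrt N}\min_S\Big\|\Big(\frac{t\one-b\xiv}s-A\wv\Big)_+\Big\|
=\frac1{\sqrt N}\min_S\ \max_{\lv\geq0,\ \|\lv\|\leq1}\lv\cdot\Big(\frac{t\one-b\xiv}s-A\wv\Big).
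\end{equation}

\begin{lem}\label{univ}
For all $L,\delta>0$ there are $c>0$ and $N_0$ such that the following holds for $N\geq N_0$. Let $I$ and $S$ be such that $\|\wv\|\leq1$, $|b|,|t|\leq L$ and $\max_{j\notin I}|w_j|\leq N^{-1/4}$ on $S$. Then $\V_S(A)^2$ and $\V_S(A^I)^2$ are within $\delta$ of one and the same deterministic number, except with probability $\mathrm{e}^{-cN}$.
\end{lem}

\noindent\emph{Proof.} For a matrix with rows $\boldsymbol a_\mu$, put $U_\mu=((t-\xi^\mu b)/s-\boldsymbol a_\mu\cdot\wv)_+^2$. Take a $\zeta$-net $S'\subset S$ with at most $(C/\zeta)^{N+2}$ points, and define the free energy
\[
F=-\frac1{\beta N}\log\sum_{S'}\exp\Big(-\beta\sum_\mu U_\mu\Big).
\]
If the matrix has norm at most $C\sqrt N$, then $|F-\V_S^2|\leq C\zeta+C\beta^{-1}\log(C/\zeta)$. Fix $\zeta$, and then $\beta$, so that this is at most $\delta/3$.

Let each row be taken either from $A$ or from $A^I$. Removing row $\mu$ gives a free energy $F_\mu$ and a Gibbs average $\langle\cdot\rangle_\mu$ that are independent of that row, and
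\[
F=F_\mu+\frac{X_\mu}{\beta N},\qquad X_\mu=-\log Z_\mu,\qquad Z_\mu=\langle\mathrm{e}^{-\beta U_\mu}\rangle_\mu .
\]
Jensen's inequality gives $0\leq X_\mu\leq\beta\langle U_\mu\rangle_\mu$. Since $\boldsymbol a_\mu\cdot\wv$ is uniformly sub-Gaussian, a second use of it gives $\E\exp(X_\mu/(C\beta))\leq2$, conditionally on the other rows. When the rows are revealed one at a time, the martingale increments of $F$ are thus conditionally sub-exponential on the scale $1/N$. Bernstein's inequality yields $\Pr(|F-\E F|>\delta/3)\leq2\mathrm{e}^{-cN}$.

To compare the means, we exchange the rows one at a time. Condition on the other rows and on the entries of row $\mu$ in the columns $I$. For a fixed integer $k$, the power $Z_\mu^k$ is a Gibbs average over $k$ replicas of
\[
\prod_{i=1}^k\psi\Big(y_i-\sum_{j\notin I}a_{\mu j}w_j^{(i)}\Big),\qquad\psi(x)=\mathrm{e}^{-\beta x_+^2},
\]
where the $y_i$ do not depend on the exchanged entries. The function $\psi$ is bounded and Lipschitz, so it is a uniform limit of functions with three bounded derivatives. For each of those, exchanging the entries one by one and expanding to third order (Lindeberg's method) changes the expectation by at most $C\sum_i\sum_{j\notin I}|w_j^{(i)}|^3\leq CkN^{-1/4}$. Hence each moment of $Z_\mu\in(0,1]$ changes by $o(1)$, uniformly in $\mu$, $I$ and $S$.

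For fixed $M$, the function $\min(-\log Z,M)$ is a uniform limit of polynomials on $[0,1]$, while $\E(X_\mu-M)_+\leq C\beta^2/M$. So $\E X_\mu$ changes by $o(1)$, and $\E F$ by $o(1/N)$. Summing over the $p$ rows gives $\E F(A)-\E F(A^I)\to0$. \hfill$\square$

\medskip
The next lemma deals with nearly sparse vectors.

\begin{lem}\label{sparse}
Let $H$ be a $k\times d$ matrix whose entries are independent copies of the difference of two independent pattern components, with $k/d$ tending to a positive finite limit. There are $c_0,\delta_0>0$ such that w.h.p.\ every unit vector $\yv$ with $\|\yv\|_1\leq\delta_0\sqrt d$ satisfies $\sum_i((H\yv)_i)_-\geq c_0k$.
\end{lem}

\noindent\emph{Proof.} Let $f(x)=\min(x_-,1)$. For a unit vector $\yv$, the variable $(H\yv)_i$ is symmetric, with variance $2s^2$ and bounded fourth moment. The Paley--Zygmund inequality gives $\E f((H\yv)_i)\geq3c_0$ for some $c_0>0$. Let $\Delta$ be the supremum of $\sum_i[\E f((H\yv)_i)-f((H\yv)_i)]$ over the vectors in the statement. Let $\boldsymbol V$ be the sum of the rows of $H$, multiplied by independent random signs. Symmetrization and contraction~\cite{BLM13}, followed by H\"older's inequality, give
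\[
\E\Delta\leq2\,\E\sup_{\yv}\boldsymbol V\cdot\yv\leq2\,\E\|\boldsymbol V\|_4\,\sup_{\yv}\|\yv\|_1^{1/2}\leq C\sqrt{\delta_0kd}.
\]
This is at most $c_0k$ if $\delta_0$ is small. Changing one row changes $\Delta$ by at most $1$, so $\Delta\leq2c_0k$ w.h.p.\ by the bounded differences inequality. \hfill$\square$

\medskip
Finally, we recall the Gaussian min-max theorem~\cite{Gor88,TOH15}. Let $G$, $\gv$ and $\hv$ have independent standard Gaussian entries, let $\yv$ and $\lv$ range over compact sets, and let $\psi$ be continuous. Put
\begin{equation}\label{cgmt}
\Psi=\min_{\yv}\max_{\lv}\big[\psi(\yv,\lv)-\lv\cdot G\yv\big],\qquad
\Psi_0=\min_{\yv}\max_{\lv}\big[\psi(\yv,\lv)-\|\yv\|\,\gv\cdot\lv-\|\lv\|\,\hv\cdot\yv\big].
\end{equation}
Then $\Pr(\Psi<x)\leq2\Pr(\Psi_0\leq x)$ for all $x$. If the sets are convex and $\psi$ is convex in $\yv$ and concave in $\lv$, then also $\Pr(\Psi>x)\leq2\Pr(\Psi_0\geq x)$. The minimum may include further variables that enter only $\psi$: one appends them to $\yv$ with a prefactor that is then sent to zero.

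\subsection{Loads above the threshold}

We prove Proposition~\ref{threshold}(b). The function of $b$ in \eqref{gardner} is smooth, has positive second derivative, and diverges as $|b|\to\infty$. So its minimizer is unique and $D$ is differentiable. Let $b_*$ be the minimizer at $t_*$, and $\Lambda=((t_*-\xi b_*)/s-g)_+$. Then $\E[\xi\Lambda]=0$, and
\[
D'(t_*)=a_1,\quad D(t_*)=a_0+a_1t_*,\qquad\text{where}\quad a_1=\frac{\E\Lambda}{sD(t_*)}>0,\quad a_0=-\frac{\E[g\Lambda]}{D(t_*)}=\frac{\Pr(\Lambda>0)}{D(t_*)}>0 .
\]
The same computation gives $D'>0$ everywhere. By \eqref{astar}, the concave function $R_E(\tau)$ lies below the differentiable function $\sqrt{\alpha^\star}\,D(\kappa+z\tau)$ and touches it at $\tau_*$. It therefore lies below the tangent at that point. By homogeneity, for every $W$,
\[
\E[hW]\leq\sqrt{\alpha^\star}\,\big[(a_0+a_1\kappa)\|W\|_2+a_1z\,\nu_E(W)\big].
\]

To transfer this bound to vectors, order the components of a standard Gaussian $\hv\in\R^N$ increasingly. Regard $\hv$ and $\sqrt N\wv$ as step functions on the $N$ consecutive intervals of Gaussian measure $1/N$. The first step function tends to $h$ in $L^2$, in probability, because the empirical distribution and its second moment converge. The second has $L^2$ norm $\|\wv\|$ and $\nu_E$-norm at most $\nu_E(\wv)$. Hence, uniformly in $\|\wv\|\leq1$, with $o(1)$ understood in probability,
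\begin{equation}\label{tangent}
\frac{\hv\cdot\wv}{\sqrt N}\leq\sqrt{\alpha^\star}\,\big[a_0\|\wv\|+a_1\K(\wv)\big]+o(1).
\end{equation}

Suppose that $(\wv,b)$ satisfies the inequalities in part (b), with $\eta\leq1$. After absorbing $\Min\sum_jw_j$ into $b$, they read
\begin{equation}\label{sol}
s(A\wv)_\mu+\xi^\mu b\geq\K(\wv)-\eta .
\end{equation}
Averaging over each class and using $\|A\|\leq C\sqrt N$ gives $|b|\leq L$ for a constant $L\geq\kappa+z$. Next, form $\min(p_+,p_-)$ disjoint pairs of patterns with opposite targets. Let the rows of $H$ be the differences, positive pattern minus negative one. Then $(H\wv)_i\geq-2\eta$ for all $i$. If $2\eta<c_0$, Lemma~\ref{sparse} forces $\|\wv\|_1>\delta_0\sqrt N$.

Let $I=\{j:|w_j|>N^{-1/4}\}$, so that $|I|\leq\sqrt N$. Let $\wv'$ be $\wv$ with the components in $I$ set to zero. Then $\|\wv'\|\geq\|\wv'\|_1/\sqrt N\geq\delta_0-N^{-1/4}\geq\delta_0/2$. For each $I$, define $S_I$ as the set of all triples $(\wv,b,\K(\wv))$ with
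\[
\|\wv\|=1,\qquad|b|\leq L,\qquad\max_{j\notin I}|w_j|\leq N^{-1/4},\qquad\|\wv'\|\geq\delta_0/2 .
\]
We have shown that, w.h.p., a solution of \eqref{sol} implies $\V_{S_I}(A)\leq C\eta$ for some $I$ with $|I|\leq\sqrt N$.

Now fix such an $I$ and condition on its columns. Then $\sqrt N\,\V_{S_I}(A^I)$ has the form $\Psi$ in \eqref{cgmt}, with $\yv=\wv'$. In $\Psi_0$, choose the unit vector $\lv$ with $\lambda_\mu\propto((t_*-\xi^\mu b_*)/s-g_\mu)_+$. The law of large numbers gives
\[
\frac{\lv\cdot\one}{s\sqrt p}\to a_1,\qquad\frac{\lv\cdot\xiv}{\sqrt p}\to0,\qquad-\frac{\lv\cdot\gv}{\sqrt p}\to a_0 .
\]
Since $\lv$ is independent of $A$, we have $\E\sum_{j\in I}(A^{T}\lv)_j^2=|I|\leq\sqrt N$. So $\lv\cdot A(\wv-\wv')=o(\sqrt N)$ uniformly on $S_I$. Using \eqref{tangent} for $\wv'$, and $\K(\wv')\leq\K(\wv)$, we obtain
\[
\frac{\Psi_0}{\sqrt N}\geq\min_{S_I}\Big\{\sqrt\alpha\,\big[a_0\|\wv'\|+a_1\K(\wv)\big]-\frac{\hv\cdot\wv'}{\sqrt N}\Big\}-o(1)\geq\big(\sqrt\alpha-\sqrt{\alpha^\star}\big)\frac{a_0\delta_0}2-o(1).
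\]
These estimates are uniform in $I$. Hence there is $c_1>0$, independent of $I$ and $\eta$, such that $\V_{S_I}(A^I)\geq2c_1$ with probability at least $1/2$ for large $N$. Lemma~\ref{univ}, with $\delta=c_1^2$, then gives $\V_{S_I}(A)\geq c_1$ except with probability $\mathrm{e}^{-cN}$. There are only $\mathrm{e}^{o(N)}$ sets $I$, so w.h.p.\ this holds for all of them. Taking $\eta$ small excludes any solution of \eqref{sol}.

\subsection{Loads below the threshold}

We prove Proposition~\ref{threshold}(a). Since $\alpha<\alpha^\star$, we can choose $\eta>0$ such that $t=t_*+3\eta$ satisfies $\sqrt\alpha\,D(t)<R_E(\tau_*)$. Let $b$ be the minimizer in \eqref{gardner} at this $t$. Let $S$ be the convex set of triples with these values of $b$ and $t$, and with
\[
\|\wv\|\leq1,\qquad\nu_E(\wv)\leq\tau_*,\qquad\sum_jw_j=0,\qquad\max_j|w_j|\leq N^{-1/4}.
\]
Apply \eqref{cgmt} to $\sqrt N\,\V_S(A^\emptyset)$, and consider the trial vector $w_j=W_*(h_j)/\sqrt N$. The function $W_*$ is odd and $|W_*(h)|\leq C|h|$. So, in probability,
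\[
\|\wv\|\to1,\qquad\frac{\hv\cdot\wv}{\sqrt N}\to R_E(\tau_*),\qquad\frac{\one\cdot\wv}{\sqrt N}\to0,\qquad N^{1/4}\max_j|w_j|\to0 .
\]
The allocation $n_j=n_*(h_j)$ and \eqref{scale} also give $\nu_E(\wv)\leq\tau_*+o(1)$. Subtracting the mean component and multiplying by $1-o(1)$, we obtain a point of $S$ with the same limits. Consequently
\[
\Psi_0/\sqrt N\leq\big(\sqrt\alpha\,D(t)-R_E(\tau_*)+o(1)\big)_+,
\]
which vanishes w.h.p. The convex case of the min-max theorem and Lemma~\ref{univ} show that $\V_S(A)\to0$ in probability.

Let $\wv^0$ attain $\V_S(A)$, and let $X$ be the matrix with entries $\xi^\mu x_j^\mu$. Then $X\wv^0=sA\wv^0$ and $X\one=\Min N\xiv+sA\one$. We produce the offset $b$ by setting $\wv^1=\wv^0+b\one/(\Min N)$. (If $\Min=\Mout=0$, then $b=0$ and we take $\wv^1=\wv^0$.) Since $\|A\one\|\leq CN$, the residual $\ev=(t\one-X\wv^1)_+$ satisfies $\|\ev\|=o(\sqrt N)$.

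It remains to remove this residual. Apply Lemma~\ref{sparse} to $H_{i\mu}=X_{\mu,2i}-X_{\mu,2i-1}$, with $i\leq N/2$. As $\|H\lv\|\leq\sqrt2\|X^T\lv\|$, there are $c_2,\delta_0>0$ such that w.h.p.
\begin{equation}\label{rip}
\|X^T\lv\|\geq c_2\sqrt N\qquad\text{whenever}\quad\|\lv\|=1,\quad\|\lv\|_1\leq\delta_0\sqrt p .
\end{equation}
Put $\gamma=\|\ev\|/(c_2\sqrt N)=o(1)$. We claim that some $\yv$ with $\|\yv\|\leq\gamma$ satisfies $X\yv\geq\ev-\eta\one$ componentwise. Otherwise, the separating hyperplane theorem gives a unit vector $\lv\geq0$ with
\[
\lv\cdot\ev-\eta\|\lv\|_1>\gamma\,\|X^T\lv\|.
\]
Then $\|\lv\|_1<\|\ev\|/\eta=o(\sqrt N)$. By \eqref{rip}, the right-hand side is at least $\|\ev\|$, which is a contradiction.

The vector $\wv=\wv^1+\yv$ thus satisfies $(X\wv)_\mu\geq t_*+2\eta$ for every $\mu$, and in particular $\wv\neq0$. Moreover $\|\wv\|\leq1+o(1)$ and $\K(\wv)\leq t_*+o(1)$. Hence $(X\wv)_\mu\geq\K(\wv)+\eta\|\wv\|$ w.h.p., and normalizing $\wv$ completes the proof.

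\subsection{Proof of Theorem~\ref{main}}

Let $E=r\nb$. For a centred Gaussian $Y$, condition \eqref{store} reads $\xi^\mu\wv\cdot\xv^\mu\geq\kappa\|\wv\|+z\sqrt{\mathrm{Var}\,Y}$. So Propositions~\ref{noise}(a) and~\ref{threshold}(a) show that every load $\alpha<\alpha^\star(E)$ is stored w.h.p.

Conversely, let $(\wv,\rho)$ satisfy \eqref{store} with $\|\wv\|=1$, and put
\[
y_1=\kappa-\min_{\xi^\mu=1}\wv\cdot\xv^\mu,\qquad y_2=-\kappa-\max_{\xi^\mu=-1}\wv\cdot\xv^\mu .
\]
Then
\begin{equation}\label{quant}
\Pr(Y\geq y_1)\geq1-\epsilon,\qquad\Pr(Y\leq y_2)\geq1-\epsilon,
\end{equation}
so $[y_1,y_2]$ has probability at least $1-2\epsilon$. With $b=(y_1+y_2)/2$, every pattern satisfies
\begin{equation}\label{offset}
\xi^\mu(\wv\cdot\xv^\mu+b)\geq\kappa+\frac{y_2-y_1}2 .
\end{equation}
By Proposition~\ref{noise}(b), the right-hand side is at least $\K(\wv)-o(1)$. Proposition~\ref{threshold}(b) excludes this w.h.p.\ for $\alpha>\alpha^\star(E)$, which proves \eqref{mainformula}.

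The equal-width capacity follows from Proposition~\ref{threshold} with $(\kappa,z)$ replaced by $(\kappa+z\sigma,0)$. For an arbitrary probe we still have $y_2\geq y_1$ in \eqref{offset}. So Proposition~\ref{threshold}(b) with $z=0$ excludes all loads above $\alpha_G(\kappa)$.

For the strict inequalities, take $W=h$, and $n=E\pm\delta$ according to whether $|h|$ is above or below its median. The derivative of $\E[h^2/\vartheta(n)]$ at $\delta=0$ is negative, so $\nu_E(h)<\vartheta(E)^{-1/2}$. Since $\alpha_G$ is strictly decreasing,
\[
\alpha^\star(E)>\alpha_G\big(\kappa+z\,\vartheta(E)^{-1/2}\big).
\]
This gives the first inequality in \eqref{chain} and, as $E\to\infty$, the two equalities. Finally, adding a positive constant to $n_*$ strictly lowers $\E[W_*^2/\vartheta(n_*)]$ without changing $W_*$. Hence $\alpha^\star(E)$ is strictly increasing.

\section{Large output bias limit}\label{appB}

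Put $k=\sqrt{(1-\Mout)|\log(1-\Mout)|}$ and $\omega=\sqrt{(1-\Mout^2)/(1-\Min^2)}$. We show that, as $\Mout\to1^-$,
\begin{equation}\label{Dasym}
D(t)=(1+o(1))\,(k+\omega t)\qquad\text{uniformly in $t\geq0$ and $\Min$.}
\end{equation}
This contains the two asymptotic laws of Ref.~\cite{BGMN23}; what we need in addition is the uniformity.

Let $f=(1-\Mout)/2$, $x_0=\sqrt{2|\log f|}$ and $\mathcal G(x)=\E(x+g)_+^2$. With $x=(b-t)/s$, Eq.~\eqref{gardner} becomes
\[
D(t)^2=\min_x\big[(1-f)\,\mathcal G(-x)+f\,\mathcal G(x+2t/s)\big].
\]
Note that $\sqrt f\,(x_0+2t/s)=(1+o(1))(k+\omega t)$. We have $x_+^2\leq\mathcal G(x)\leq1+x^2$ and $\mathcal G(-x_0)\leq f$. Taking $x=x_0$ gives $D(t)^2\leq f[2+(x_0+2t/s)^2]$, which is the upper bound in \eqref{Dasym}.

For the lower bound, $\mathcal G(x)\geq x_+^2$ and the Cauchy--Schwarz inequality first give $D(t)^2\geq4f(1-f)t^2/s^2=\omega^2t^2$. Now fix $0<\delta<1$. If the minimizer satisfies $x\geq(1-\delta)x_0$, the second term alone gives $D(t)\geq(1-\delta)\sqrt f\,(x_0+2t/s)$. Otherwise, the first term is at least
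\[
(1-f)\Pr\big(g>(1-\delta)x_0+1\big)=f^{(1-\delta)^2+o(1)}\gg k^2 .
\]
In that case $k=o(D(t))$, and $D(t)\geq\omega t$ implies $D(t)\geq(1-o(1))(k+\omega t)$. Letting $\delta\to0$ proves \eqref{Dasym}.

At fixed $\Min$ we have $\omega=o(k)$. Both ends of \eqref{chain} are then asymptotic to $k^{-2}$, and so are all the terms between them.

\section{Simultaneously large input and output bias}\label{appC}

We prove Theorem~\ref{bias}. For $\Min=\Mout=m$ we have $\omega=1$. With $\kappa=0$, Eqs.~\eqref{astar} and~\eqref{Dasym} give, uniformly in $E=r\nb$,
\begin{equation}\label{ratio}
\sqrt{\alpha^\star(E)}\simeq\sup_{\tau>0}\frac{R_E(\tau)}{k+z\tau}=\sup_{W\neq0}\frac{\E[hW]}{k\|W\|_2+z\,\nu_E(W)} .
\end{equation}
We also use the bounds
\begin{equation}\label{l1}
\frac{\|W\|_1}{\sqrt{8E+4}}\leq\nu_E(W)\leq\frac{\|W\|_1}{\sqrt{8E}} .
\end{equation}
They follow from \eqref{theta}, by the Cauchy--Schwarz inequality and by the choice $n=E|W|/\|W\|_1$, respectively.

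\emph{Part (a).} Taking $T^2=4|\log k|$ in \eqref{Rbound} yields
\[
\frac{R_E(\tau)}{k+z\tau}\leq\max\Big\{1,\ \frac{\sqrt{32E|\log k|+4}}z\Big\}.
\]
Conversely, let $P=k^2|\log k|$ and define $T$ by $\Pr(|h|>T)=P$, so that $T^2\simeq4|\log k|$. Take $W=\mathrm{sgn}(h)/\sqrt P$ for $|h|>T$, and $W=0$ otherwise. Then $\|W\|_2=1$, $\|W\|_1=\sqrt P$ and $\E[hW]\geq T\sqrt P$. By \eqref{l1}, the supremum in \eqref{ratio} is at least
\[
\frac{T}{k/\sqrt P+z/\sqrt{8E}}\simeq\frac{\sqrt{32E|\log k|}}z .
\]
The two bounds agree at leading order. Since $|\log k|\simeq\frac12|\log(1-m)|$, they give \eqref{loglaw}.

\emph{Part (b).} If $0<y<\infty$, then $E\to\infty$. From $\alpha_G(0)\simeq k^{-2}$, \eqref{ratio} and \eqref{l1},
\[
\sqrt{\frac{\alpha^\star(E)}{\alpha_G(0)}}\longrightarrow\sup_{W\neq0}\frac{\E[hW]}{\|W\|_2+\|W\|_1/\sqrt y}.
\]
Equation \eqref{Gamma} has a unique positive solution, which is less than one, because its left-hand side decreases strictly from $1$. With $T=\Gamma/\sqrt y$,
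\[
\E[hW]\leq\|(|h|-T)_+\|_2\,\|W\|_2+T\|W\|_1=\Gamma\,\big(\|W\|_2+\|W\|_1/\sqrt y\big),
\]
with equality for $W=\mathrm{sgn}(h)(|h|-T)_+$. So the supremum equals $\Gamma$. Equation \eqref{Gamma} also shows that $\Gamma\to0$ as $y\to0$ and $\Gamma\to1$ as $y\to\infty$. The cases $y=0$ and $y=\infty$ then follow from the monotonicity of $\alpha^\star$ and from $\alpha^\star\leq\alpha_G(0)$.

\section{Probes independent of the patterns}\label{appD}

We prove Theorem~\ref{fixed}. Let $\Sigma$ be four times the covariance matrix of $\pv$ in the state $\rho$. If mode $j$ carries $n_j$ photons, the uncertainty relation gives $\Sigma_{jj}/4+1/\Sigma_{jj}\leq2n_j+1$, and so $\Sigma_{jj}\leq\vartheta(n_j)$. By concavity, $\mathrm{Tr}\,\Sigma\leq N/\sigma^2$.

Condition on the targets. Let $\dv$ be the mean of the patterns with target $+1$ minus the mean of those with target $-1$. Its components are independent and centred, with variance $s^2(1/p_++1/p_-)$.

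Suppose that a unit vector $\wv$ satisfies \eqref{store}, and let $\Delta=y_2-y_1$, with $y_1,y_2$ as in \eqref{quant}. Then $\wv\cdot\dv\geq2\kappa+\Delta$, and $\Delta>0$ because $Y$ has a density. We claim that
\begin{equation}\label{MT}
\Delta\,\sqrt{\dv\cdot\Sigma\dv}\geq2z_0\ \wv\cdot\dv .
\end{equation}
For a Gaussian probe, \eqref{quant} gives $\Delta\geq2z\sqrt{\mathrm{Var}\,Y}$. The claim then follows from the uncertainty relation $\mathrm{Var}(Y)\,\dv\cdot\Sigma\dv\geq(\wv\cdot\dv)^2$.

For a general probe, evolve $\rho$ for unit time with the Hamiltonian $\hat H=\Delta\,\dv\cdot\pv/(\wv\cdot\dv)$. This shifts $Y$ by $\Delta$. By \eqref{quant}, it raises the probability $P$ of the event $Y\geq y_2$ from at most $\epsilon$ to at least $1-\epsilon$. The Mandelstam--Tamm inequality~\cite{MT45} states that $|\dot P|\leq2\sqrt{P(1-P)\,\mathrm{Var}\,\hat H}$. Integrating it gives
\[
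\sqrt{\mathrm{Var}\,\hat H}\geq\arcsin\sqrt{1-\epsilon}-\arcsin\sqrt\epsilon=\arcsin(1-2\epsilon),
\]
which is \eqref{MT}.

Put $\kappa_0=\kappa+z_0\sigma$ and $U=(\kappa\|\dv\|^2+z_0\sigma^3\,\dv\cdot\Sigma\dv)/\kappa_0$. From \eqref{MT} and the convexity of $x^{-1/2}$,
\[
1\geq\frac{2\kappa+\Delta}{\wv\cdot\dv}\geq\frac{2\kappa}{\|\dv\|}+\frac{2z_0\sigma}{\sqrt{\sigma^2\,\dv\cdot\Sigma\dv}}\geq\frac{2\kappa_0}{\sqrt U}.
\]
Storage thus requires $U\geq4\kappa_0^2$. Since $\Sigma$ is independent of the patterns,
\[
\E U\leq s^2N\Big(\frac1{p_+}+\frac1{p_-}\Big)\longrightarrow\frac{4(1-\Min^2)}{\alpha\,(1-\Mout^2)},
\]
and Markov's inequality yields \eqref{nogo}.

\end{document}
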